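# Converses to the universal triviality of the Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel, Bigazzi, Böhning and von Bothmer proved that a universally $\mathrm{CH}_0$-trivial variety has universally trivial Brauer group, including the $p$-torsion in characteristic $p$. We prove three converse theorems.

- In any dimension, Galois cohomology detects whether there is a zero-cycle of degree one.
- In any dimension and characteristic $p$, one unramified torsor detects all zero-cycles of degree zero modulo $p$ over all perfect fields.
- For surfaces with rationally trivial $\mathrm{CH}_0$ over an algebraically closed field, their implication is an equivalence in every characteristic.

## 1. Introduction

Throughout, $X$ is a smooth projective geometrically integral variety of dimension $d\ge1$ over a field $k$. Its index $\operatorname{ind}(X)$ is the gcd of the degrees of its closed points. It is *universally $\mathrm{CH}_0$-trivial* if $\deg:\mathrm{CH}_0(X_L)\to\mathbb Z$ is bijective for every field $L/k$. If $F=k(t_1,\dots,t_r)$ is purely transcendental, we write $F_L=L(t_1,\dots,t_r)$. Cohomology of group schemes is fppf cohomology.

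### Known results

The main theorem of [ABBB] says that if $X$ is universally $\mathrm{CH}_0$-trivial, then $\mathrm{Br}(F)\to \mathrm{Br}(X_F)$ is bijective for all $F/k$. This was extended to mod $p$ unramified cohomology by Otabe [Ota], to reciprocity sheaves by Binda–Rülling–Saito [BRS], and to all $\mathbb P^1$-invariant Nisnevich sheaves with transfers by Kai–Otabe–Yamazaki [KOY].

Much less is known in the opposite direction. Merkurjev [Mer] obtains an equivalence by allowing all cycle modules, but his detecting module is built from the Chow groups of $X$. Kahn [Kah, §2.2] asked whether Galois cohomology suffices. The best general results I know are these.

- If $\operatorname{char}k\ne2$, Vishik [Vis] detects the parity of $\operatorname{ind}(X)$ by a mod 2 symbol over a purely transcendental extension. He leaves odd primes open.
- Let $X$ be a surface with rationally trivial $\mathrm{CH}_0$ over an algebraically closed field. The converse of [ABBB] holds in characteristic zero [ACTP, Voi], and after inverting $p$ in characteristic $p$ [Kah].

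### New results

For a commutative group scheme $G$ over a field $F\supset k$, let $H^i_{\rm nr}(X_F,G)\subset H^i(F(X),G)$ consist of the classes that extend to an open subset of $X_F$ with complement of codimension at least two. By purity, $H^2_{\rm nr}(X_F,\mathbb G_m)=\mathrm{Br}(X_F)$.

Say that $X$ satisfies **(H)** if $H^i(F,G)\to H^i_{\rm nr}(X_F,G)$ is bijective for every $F/k$ in each of the following cases:

- $G=\mathbb G_m$ and $i=2$;
- $G$ is finite étale of order invertible in $k$, and $i$ is arbitrary;
- $\operatorname{char}k=p>0$, $G$ is a closed subgroup scheme of a vector group, and $i=1$.

**Main Theorem.** *If $X$ is universally $\mathrm{CH}_0$-trivial, then it satisfies (H). Conversely, assume (H).*

1. *The degree map $\mathrm{CH}_0(X_L)\to\mathbb Z$ is surjective for every $L/k$.*
2. *If $\operatorname{char}k=p>0$, then $\mathrm{CH}_0(X_L)/p\to\mathbb Z/p$ is bijective for every perfect $L/k$.*
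3. *If $k$ is algebraically closed, $d=2$ and $\mathrm{CH}_0(X_{k(X)})_{\mathbb Q}=\mathbb Q$, then $X$ is universally $\mathrm{CH}_0$-trivial.*

The first sentence follows from known results and methods. The new content is the converse, which comes from three sharper theorems.

**Theorem A.**

*(a) There are a purely transcendental extension $F/k$, a finite Galois module $M$ over $F$ of order invertible in $k$, and $\gamma\in H^{d+1}(F,M)$ with the following property. For every $L/k$, the order of $\gamma$ over $F_L$ is the largest divisor of $\operatorname{ind}(X_L)$ invertible in $k$.*

*(b) Let $\operatorname{char}k=p>0$. There are a purely transcendental extension $F/k$, a smooth closed subgroup $G$ of a vector group over $F$, and $\gamma\in H^1(F,G)$ with the following property. For every $L/k$, the class $\gamma$ is nonzero over $F_L$ if and only if $p\mid\operatorname{ind}(X_L)$.*

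**Theorem B.** *Let $\operatorname{char}k=p>0$, and let $z_0$ be a zero-cycle on $X$ of degree $1$ modulo $p$. There are a purely transcendental extension $F/k$, a closed subgroup scheme $G$ of a vector group over $F$, an open $U\subset X_F$ with complement of codimension at least two, and $\tau\in H^1(U,G)$ with the following property. For every $L/k$, evaluation of $\tau$ defines a homomorphism*
$$(\deg,\tau):\mathrm{CH}_0(X_L)/p\longrightarrow \mathbb Z/p\oplus H^1(F_L,G),$$
*and this homomorphism is injective whenever $L$ is perfect.*

**Theorem C.** *Let $X$ be a surface over an algebraically closed field $k$ of any characteristic, with $\mathrm{CH}_0(X_{k(X)})_{\mathbb Q}=\mathbb Q$. The following are equivalent:*

1. *$X$ is universally $\mathrm{CH}_0$-trivial;*
2. *the Brauer group of $X$ is universally trivial;*
3. *$\mathrm{Br}(X_{k(t)})=0$.*

**Scope.** Theorem A covers all primes and works in degree at most $d+1$, but it uses twisted coefficients where Vishik uses a symbol. Theorem C fails in dimension three, for example for very general complex quartic threefolds [CTP]. I do not prove that (H) implies universal $\mathrm{CH}_0$-triviality in general. In particular, Kahn's question remains open.

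The use of generic linear systems is inspired by [CTL] and [Vis]. Recovering points from tangent hyperplanes to a polar divisor, as in §§3–4, is modelled on the converse of Abel's theorem [Gri].

## 2. The index away from the characteristic

Let $m$ be invertible in $k$. Put $\Lambda=\mathbb Z/m$, and write $H^n(E)=H^n(E,\Lambda(n))$ for a field $E$.

Set $N=6d+1$. Choose a very ample line bundle $\mathcal H$ such that $V=H^0(X,\mathcal H^{m})$ has dimension greater than $N$. Let
$$\widetilde P=(V\setminus0)^N\longrightarrow P=\mathbb P(V)^N$$
be the natural $\mathbb G_m^N$-torsor. For $Y\to P$, write $\widetilde Y$ for its pullback to $Y$. In degrees at most $N$, the ring $\mathrm{CH}^*(P)$ agrees with the polynomial ring on the hyperplane classes $h_1,\dots,h_N$.

There are tautological sections $f_1,\dots,f_N$ of $\mathcal H^m$ on $X\times\widetilde P$. Where $f_i\neq0$, its $m$-th roots in $\mathcal H$ define a class $(f_i)\in H^1(-,\mu_m)$. Let $U\subset X_{k(P)}$ be the complement of the divisors $f_i=0$. It is smooth and affine.

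### A vanishing lemma

**Lemma 2.1.** *Let $O$ be a strictly henselian noetherian local $k$-algebra, and let $f_1,\dots,f_N\in V\otimes O$. Suppose that fewer than $N-2d$ of them vanish at each point of the closed fibre of $X_O$. Then $(f_1)\cup\dots\cup(f_N)=0$ on the open set where $f_1\cdots f_N\ne0$.*

*Proof.* Let $j_i$ be the inclusion of $\{f_i\ne0\}$ in $X_O$, and put $K_i=\tau^{\le1}Rj_{i*}\mu_m$. Then $(f_i)\in H^1(X_O,K_i)$. Where $f_i\neq 0$, the complex $K_i$ is $\mu_m$ in degree zero.

Every point of $X_O$ specializes to the closed fibre, so fewer than $N-2d$ sections vanish at any point. Hence
$$K=\tau^{\ge0}\bigl(K_1\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}K_N\bigr)$$
has cohomology sheaves in degrees $[0,N-2d-1]$. By proper base change, torsion sheaves on $X_O$ have no cohomology above degree $2d$. Thus $H^N(X_O,K)=0$. The cup product is the restriction of a class in this group. ∎

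### Iterated residues

Let $Y$ be a normal variety finite over a closed subvariety of $P$. Choose nonzero rational sections $t_i$ on $Y$ of the $N$ hyperplane bundles, and regard them as rational functions on $\widetilde Y$. Then $k(\widetilde Y)=k(Y)(t_1,\dots,t_N)$. For $I\subset\{1,\dots,N\}$, let $(t_I)$ be the ordered cup product of the $(t_i)$ with $i\in I$.

Call $\sigma\in H^n(k(\widetilde Y))$ *polynomial* if
$$\sigma=\sum_{|I|\le n}a_I\cup(t_I),\qquad a_I\in H^{n-|I|}(k(Y)).$$
Its *leading term* is
$$\operatorname{lt}(\sigma)=\sum_{|I|=n}a_Ie_I\in\textstyle\bigwedge^n\Lambda^N.$$
Taking residues in the $t_i$ shows that the $a_I$ are unique. Being polynomial, and the leading term, are independent of the choice of the $t_i$.

**Lemma 2.2.** *Suppose $m=\ell^r$ with $\ell$ prime. Let $\theta\in H^N(k(\widetilde P))$ be polynomial with nonzero leading term. There is a subvariety $Z\subset P$ of codimension $N$ such that:*

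- *$[Z]\ne0$ in $\mathrm{CH}^N(P)\otimes\Lambda$;*
- *$\theta$ is nonzero over the fraction field of the strict henselization of $\widetilde P$ at the generic point of $\widetilde Z$.*

*Proof.* Take $Y$ and $\sigma$ as above, where $n\geq1$ and $\dim Y=\dim P-N+n$. Let $D$ be a prime divisor on $Y$ with uniformizer $\pi$. Write $t_i=\pi^{\nu_i}t_i'$, where $\nu_i=\operatorname{ord}_D(t_i)$. Expanding $\sigma$ in the $t_i'$ shows that $\partial_D\sigma$ is polynomial and that
$$\operatorname{lt}(\partial_D\sigma)=\sum_i\nu_i\,\iota_i\operatorname{lt}(\sigma)+\sum_{|I|=n-1}\partial_D(a_I)e_I .$$
Here $\iota_i$ is contraction with the $i$-th coordinate.

For $|I|=n-1$, the class $a_I$ is represented by a rational function, whose divisor is rationally trivial. Pushing cycle classes forward to $P$ therefore gives
$$\sum_D[D]\otimes\operatorname{lt}(\partial_D\sigma)=\sum_i h_i[Y]\otimes\iota_i\operatorname{lt}(\sigma).\tag{2.1}$$

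Suppose $[Y]\otimes\operatorname{lt}(\sigma)\ne0$. Write $[Y]=\ell^ay$ and $\operatorname{lt}(\sigma)=\ell^b\omega$, with $y$ and $\omega$ nonzero modulo $\ell$. Then $a+b<r$. Some coefficient of $\sum_i h_iy\otimes\iota_i\omega$ is $y$ times a linear form that is nonzero modulo $\ell$. Since $\mathbb F_\ell[h_1,\dots,h_N]$ is a domain, the right side of (2.1) is nonzero. So $[D]\otimes\operatorname{lt}(\partial_D\sigma)\ne0$ for some $D$.

Start with $(P,\theta)$ and apply this step $N$ times, normalizing each time. We reach a variety $Y_N$ and an iterated residue $\sigma_N\in\Lambda$ with $\sigma_N[Y_N]\neq0$. Let $Z$ be the image of $Y_N$. The first assertion follows.

Residues commute with étale base change. On any connected étale neighbourhood of the generic point of $\widetilde Z$, the class $\theta$ therefore still has the iterated residue $\sigma_N\ne0$. This proves the second assertion. ∎

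Write $H_c^*(U,-)=H^*(X_{k(P)},j_!-)$, where $j$ is the inclusion of $U$.

**Proposition 2.3.** *The image of the trace map $H_c^{2d}(U,\Lambda(d))\to\Lambda$ is $\operatorname{ind}(X)\Lambda$.*

*Proof.* Closed points of $X$ lie in $U$ after base change. Their cycle classes show that the image contains $\operatorname{ind}(X)\Lambda$.

Suppose it is larger. After reducing coefficients, we may assume that $m=\ell^r$ divides $\operatorname{ind}(X)$ and that some class $\lambda$ has nonzero trace. Put
$$\theta=\operatorname{Tr}\bigl(\lambda\cup(f_1)\cup\dots\cup(f_N)\bigr)\in H^N(k(\widetilde P)).$$
Each $f_i/t_i$ is defined over $k(P)$. Thus $\theta$ is polynomial, with leading coefficient $\operatorname{Tr}(\lambda)\neq0$. Take $Z$ from Lemma 2.2. By Lemma 2.1, the closed set
$$\Sigma=\{x\in X_{k(Z)}:\text{at least }N-2d\text{ of the }f_i\text{ vanish at }x\}$$
is nonempty.

Since $V$ separates points, the locus in $P$ where two distinct geometric points satisfy this condition has codimension at least
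$$2(N-2d)-2d=N+1.$$
It does not contain the generic point of $Z$. So $\Sigma$ has exactly one geometric point. Its residue field is purely inseparable over $k(Z)$, of some degree $q$ prime to $\ell$.

The closure $W\subset X\times P$ of $\Sigma$ pushes forward to $q[Z]$. Choose a monomial $\mu$ in the $h_i$ with $\deg(\mu\cdot[Z])\not\equiv0\pmod m$. The pushforward of $\mu\cdot[W]$ to $X$ is a zero-cycle whose degree is not divisible by $m$. This is a contradiction. ∎

### From complexes to finite modules

**Lemma 2.4.** *Let $C$ be a complex of discrete Galois $\Lambda$-modules over a field $K\supset k$, with finite cohomology concentrated in degrees $[-n,0]$. There are a finite Galois $\Lambda$-module $M$ over some $K(t_1,\dots,t_r)$ and a morphism $C\to M[n]$ over that field such that*
$$H^0(E,C)\to H^n(E(t_1,\dots,t_r),M)$$
*is injective for every $E/K$.*

*Proof.* Suppose $C$ is concentrated in degrees $[-n,-a]$ with $a<n$. Choose a finite submodule $B\subset C^{-a}$ surjecting onto the top cohomology. Over $K(t)$, let $B'$ be induced from the restriction of $B$ to $K(t^{1/m})$. The trace $B'\to B$ is surjective. Hence the cone $C'$ of $B'[a]\to C$ has finite cohomology in degrees $[-n,-a-1]$.

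If $c\in H^0(E,C)$ dies in $H^0(E(t),C')$, then $c_{E(t)}$ is a corestriction from $E(t^{1/m})$. The projection formula gives $(t)\cup c=0$. Taking the residue at $t=0$ gives $c=0$.

Repeat this step until only degree $-n$ remains. ∎

*Proof of Theorem A(a).* Let $m$ be the largest divisor of $\operatorname{ind}(X)$ invertible in $k$. Let $C$ be the cone of the trace morphism
$$R\Gamma_c(U_{k(P)^{\rm sep}},\Lambda(d))[2d]\longrightarrow\Lambda.$$
Since $U$ is smooth and affine, $C$ has finite cohomology in degrees $[-d-1,0]$.

Let $o\in H^0(k(P),C)$ be the image of $1\in\Lambda$. By Proposition 2.3 applied to $X_L$, its order over $L(P)$ is $\gcd(m,\operatorname{ind}X_L)$. This is the required order, because $\operatorname{ind}(X_L)$ divides $\operatorname{ind}(X)$. Apply Lemma 2.4 with $n=d+1$, and let $\gamma$ be the image of $o$. ∎

## 3. The index at the characteristic

In §§3–4, assume $\operatorname{char}k=p>0$. Embed $X$ in $\mathbb P^n$ so that it is cut out by quadrics and lies in no hyperplane. Let $R=\bigoplus R_j$ be its homogeneous coordinate ring, with coordinates $x_0,\dots,x_n$.

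We use multi-index notation, with unit vectors $e_i$. The letters $J,J'$ denote multi-indices of total degree $p-1$, and $b_J=(p-1)!/J!$. The letters $I,I'$ denote multi-indices of total degree $p$.

*Proof of Theorem A(b).* Put $F=k(w_1,\dots,w_n)$, $w_0=1$ and $q=\sum_i w_ix_i^p$. Consider the additive equations
$$s(x_i^p)=\sum_J b_Jw^J\,s(x_ix^J)^p\qquad(0\le i\le n)\tag{3.1}$$
for a linear functional $s$ on $R_p\otimes F$. The $x_i^p$ are linearly independent, so these equations define a smooth subgroup of a vector group.

Multiplying (3.1) by $w_i$ and summing gives $s(q)=s(q)^p$. Let $G$ be the open subgroup defined by $s(q)=0$, and let $T$ be defined by (3.1) and $s(q)=1$.

Since $q^{p-1}=\sum b_Jw^Jx^{pJ}$, every point $y$ of $X$ with $q(y)\ne0$ gives a point $g\mapsto g(y)/q(y)$ of $T$. So $T$ is a $G$-torsor. Let $\gamma$ be its class. If $p\nmid\operatorname{ind}(X_L)$, then $\gamma$ vanishes over $F_L$ by restriction and corestriction.

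For the converse we may replace $k$ by $L$. Suppose $s\in T(F)$. Homogenize, so that the $s_I=s(x^I)$ are homogeneous rational functions of degree $-1$ in $w_0,\dots,w_n$. They satisfy (3.1) and
$$\sum_i w_is_{pe_i}=1.\tag{3.2}$$

*Step 1: the poles.* Work over $\bar k$. Let $\Phi$ be an irreducible polynomial along which the $s_I$ have maximal pole order $e\ge1$, and put $r_I=\Phi^es_I$. Then
$$\Phi^{(p-1)e}r_{pe_i}=\sum_Jb_Jw^Jr_{J+e_i}^p.$$
Apply the derivative $\partial^J$. The right side becomes $(p-1)!\,r_{J+e_i}^p$. If $e\geq2$, the left side becomes zero modulo $\Phi$, contradicting the choice of $e$.

So $e=1$. Writing $\phi_j=\partial_j\Phi$, we obtain
$$r_{J+e_i}^p=\phi^Jr_{pe_i}\pmod\Phi.\tag{3.3}$$
Some $\phi_j$ is nonzero modulo $\Phi$. Put $c=r_{pe_j}/\phi_j$ in the residue field. Comparing the two decompositions of $(p-1)e_j+e_i$ in (3.3) gives $r_{pe_i}=c\phi_i$ for all $i$. Hence
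$$r_I^p=c\,\phi^I\pmod\Phi\quad\text{for all }I.$$
Taking $I=pe_j$ gives $c^p=c$. Thus $c=c_\Phi\in\mathbb F_p^\times$, and $r_I=c\,y^I$ with $y_i=\phi_i^{1/p}$. The $r_I$ satisfy the linear relations given by the degree $p$ equations of $X$, so $y$ lies on $X$.

*Step 2: a polar divisor of degree prime to $p$.* The function $s_{pe_i}-\sum_\Phi c_\Phi\,\partial_i\Phi/\Phi$ has no poles and is homogeneous of degree $-1$. It is therefore zero. By (3.2) and Euler's formula,
$$\sum_\Phi c_\Phi\deg\Phi=1\quad\text{in }\mathbb F_p.$$
The common denominator of the $s_I$ is defined over $k$, and is squarefree over $\bar k$ by Step 1. Conjugate factors have the same $c_\Phi$. So some $k$-irreducible factor $\Psi$ has degree prime to $p$.

The functions $\Psi s_I$ define a rational map over $k$ on the hypersurface $\{\Psi=0\}\subset\mathbb P^n$. By Step 1, it takes values in the $p$-uple embedding of $X$. Intersecting its graph with the pullback of the class of a line gives a zero-cycle on $X$ of degree $\deg\Psi$. Hence $p\nmid\operatorname{ind}(X)$. ∎

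## 4. Zero-cycles modulo $p$

### Evaluating torsors

Let $G$ be a closed subgroup scheme of a vector group $V$ over a field $K$ of characteristic $p$. The quotient $Q=V/G$ is a vector group [CGP, Appendix B]. The cohomology of $G$ is the hypercohomology of $V\to Q$. In particular,
$$H^1(\mathbb P^1_K,G)=H^1(K,G)=Q(K)/\operatorname{im}V(K).\tag{4.1}$$

The trace of a finite flat algebra commutes with $p$-th powers, hence with $V\to Q$. So finite flat maps $\pi$ induce maps $\pi_*$ on $H^1(-,G)$, compatible with base change.

For a $G$-torsor $\tau$ on a $K$-variety and a zero-cycle $z=\sum n_yy$, put
$$\tau(z)=\sum n_y\operatorname{Tr}_{K(y)/K}\tau|_y\in H^1(K,G).$$
The trace of a finite local algebra is its length times the trace of its residue field. It follows that $(\pi_*\tau)(z)=\tau(\pi^*z)$.

If $C$ is a complete curve in the variety and $f\in K(C)^\times$, then
$$\tau(\operatorname{div}f)=0.\tag{4.2}$$
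Indeed, we may normalize $C$ and assume $f$ nonconstant. Then $\tau(\operatorname{div}f)=(f_*\tau)(0-\infty)$, which vanishes by (4.1). This is the argument of [ABBB, §3].

### Construction of the torsor

Let $F=k(w_1,\dots,w_n,w_1',\dots,w_n')$ and $w_0=w_0'=1$. Put
$$q=\sum_iw_ix_i^p,\qquad q'=\sum_jw_j'x_j^p.$$
Let $U_1=\{q\ne0\}$, $U_2=\{q'\ne0\}$ and $U=U_1\cup U_2\subset X_F$. By genericity, the complement of $U$ has codimension at least two. Moreover, $U_{F_L}$ contains the base change of every curve in $X_L$.

Let $V$ be the vector group of linear functionals $s$ on $R_{2p}\otimes F$. Set
$$E_{ij}(s)=s(x_i^px_j^p)-\sum_{J,J'}b_Jb_{J'}w^Jw'^{J'}s(x_ix^Jx_jx^{J'})^p.$$
Define a homomorphism from $V$ to a vector group $V'$ by
$$\Pi(s)=\Bigl((E_{ij}(s))_{i,j},\ (s(x_i^pq'))_i,\ (s(qx_j^p))_j\Bigr).$$
Let $G$ be its kernel and $Q\subset V'$ its image.

Put $\alpha=(x_i^p/q)_i$ on $U_1$ and $\alpha'=(x_j^p/q')_j$ on $U_2$. For $y\in U_1\cap U_2$, put $s_y(g)=g(y)/(qq')(y)$. Extend these functions to zero-cycles by traces. Expanding $(qq')^{p-1}$ shows that
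$$\Pi(s_y)=(0,\alpha(y),\alpha'(y)).$$
Define morphisms $\beta_a:U_a\to V'$ by
$$\beta_1(y)=(0,\alpha(y)-\alpha(z_0),0),\qquad \beta_2(y)=(0,0,\alpha'(z_0)-\alpha'(y)).$$
On the overlap, $\beta_1(y)-\beta_2(y)=\Pi(s_y-s_{z_0})$. So they glue to a morphism $U\to V'/Q$. The target is affine and $\Gamma(U,\mathcal O)=F$, so this morphism is constant. Summing it over $z_0$ shows that the constant is zero.

Thus $\beta_1$ and $\beta_2$ take values in $Q$. Pull back the $G$-torsor $V\to Q$ along each, and glue by translation by $s_y-s_{z_0}$. This defines $\tau\in H^1(U,G)$.

By (4.2), evaluation of $\tau$ factors through $\mathrm{CH}_0(X_L)/p$. If $p\mid\deg z$, then $\tau(z)$ is represented by $(0,\alpha(z),0)$. The construction commutes with extension of $k$. So Theorem B follows from the next proposition.

**Proposition 4.1.** *Let $k$ be perfect, and let $z=\sum n_yy$ be a zero-cycle of degree divisible by $p$. If $\Pi(s)=(0,\alpha(z),0)$ for some $s\in V(F)$, then $z\in p\,\mathrm{CH}_0(X)$.*

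*Proof.* We turn $s$ into an element of $K_2$ and show that its residues give the required rational equivalence.

Let $P=\mathbb P^n\times\mathbb P^n$, with hyperplane classes $h,h'$. Let $\widetilde P=(\mathbb A^{n+1}\setminus0)^2$, with coordinates $w,w'$. A tilde denotes pullback along $\widetilde P\to P$. Let $X^{(p)}\subset\mathbb P^n$ be obtained by raising the coefficients of the equations of $X$ to the $p$-th power.

*Step 1: a logarithmic form.* Homogenize $s$ to bidegree $(-1,-1)$, and put $a_{ij}=s(x_i^px_j^p)$. This matrix is **symmetric**. If $\sum c_{ij}x_ix_j$ vanishes on $X$, then
$$\sum c_{ij}^pa_{ij}=0.\tag{4.3}$$

For a closed point $y$, let $\Psi_y=N_{k(y)/k}\,q(y)$. It is an irreducible form in $w$, defined up to a constant. Put $\Psi=\prod\Psi_y^{n_y}$. The last two components of the equation for $s$ say that
$$\sum_ja_{ij}w_j'=\partial_i\Psi/\Psi,\qquad\sum_iw_ia_{ij}=0.\tag{4.4}$$

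Let $\theta=\sum a_{ij}\,dw_i\wedge dw_j'$. The equations $E_{ij}(s)=0$ give
$$\theta=\sum_{I,I'}s(x^{I+I'})^p\,\omega_I\wedge\omega'_{I'},\qquad\omega_I=\sum_{J+e_i=I}b_Jw^Jdw_i,$$
where $\omega'_{I'}$ is defined in the same way using $w'$. If $I=pe_i$, then $\omega_I=w_i^{p-1}dw_i$. Otherwise $\omega_I=\frac{(p-1)!}{I!}d(w^I)$ is exact. Hence $\theta$ is closed and fixed by the Cartier operator.

By (4.4), the form $\theta-d\log\Psi\wedge d\log w_0'$ is the pullback of a rational form on $P$. That form is also closed and fixed by the Cartier operator. By the Bloch–Gabber–Kato theorem [BK, Theorem 2.1], it equals $d\log\xi_0$ for some $\xi_0\in K_2(k(P))$. Thus
$$\theta=d\log\xi,\qquad\xi=\xi_0+\{\Psi,w_0'\}.$$

For a prime divisor $\Delta\subset P$, let $u_\Delta$ be the tame symbol of $\xi$ along $\widetilde\Delta$. It is bihomogeneous, so it is a rational section of a line bundle on $\Delta$. Its bidegree is congruent to $(0,\operatorname{ord}_\Delta\Psi)$ modulo $p$.

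Let $\mathcal S$ be the finite set of $\Delta$ for which $u_\Delta$ is not a $p$-th power. It contains every $\Delta$ with $p\nmid\operatorname{ord}_\Delta\Psi$. Since the Gersten differentials compose to zero,
$$\sum_{\Delta\in\mathcal S}\operatorname{div}(u_\Delta)\equiv0\pmod p\tag{4.5}$$
as cycles on $P$.

*Step 2: each $\Delta\in\mathcal S$ maps rationally to $X^{(p)}$.* Let $\Phi$ be an equation of $\Delta$, and let $u$ be a local unit lifting $u_\Delta$. The form $\theta-d\log\Phi\wedge d\log u$ is regular at the generic point of $\widetilde\Delta$. So the $\Phi a_{ij}$ are regular there, and their reductions $r_{ij}$ satisfy
$$\sum r_{ij}\,dw_i\wedge dw_j'=d\Phi\wedge d\log u\quad\text{in }\Omega^2_{\widetilde P}\otimes k(\widetilde\Delta).$$
The right side is nonzero, because $k$ is perfect and $u_\Delta$ is not a $p$-th power. It is decomposable, so the matrix $(r_{ij})$ has rank one. By symmetry, $r_{ij}=c\,g_ig_j$ for some $c\neq0$ and some nonzero vector $g$. Therefore
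$$\langle d\Phi,\ d\log u\rangle=\langle g\cdot dw,\ g\cdot dw'\rangle.\tag{4.6}$$
All $r_{ij}$ have the same bidegree. By (4.3), $g$ defines a rational map $\Delta\dashrightarrow X^{(p)}$.

Suppose $\Delta=\{\Psi_y=0\}$. On each geometric component, $d\Phi$ is proportional to $\sum y_i^p\,dw_i$ for a geometric point above $y$. By (4.6), the rational map then has image the closed point $y^{(p)}$.

*Step 3: a relation in the Chow group.* Let $W_\Delta$ be the normalization of the closure of the graph of this map. For a cycle $\zeta$ of dimension $2n-2$ on a variety proper over $X^{(p)}\times P$, put
$$\rho(\zeta)=\operatorname{pr}_{X^{(p)}*}\bigl(h^{n-1}h'^{\,n-1}\cdot\zeta\bigr)\in \mathrm{CH}_0(X^{(p)})/p.$$
The bidegrees of the $u_\Delta$ and the end of Step 2 give
$$\sum_{\Delta\in\mathcal S}\rho\bigl(\operatorname{div}_{W_\Delta}u_\Delta\bigr)
=\sum_{\Delta\in\mathcal S}\operatorname{ord}_\Delta(\Psi)\operatorname{pr}_{X^{(p)}*}\bigl(h^{n-1}h'^{\,n}[W_\Delta]\bigr)=z^{(p)}.\tag{4.7}$$

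*Step 4: the left side of (4.7) vanishes.* Let $E$ be a prime divisor on some $W_\Delta$ with $e=\operatorname{ord}_E u_\Delta\not\equiv0\pmod p$. Let $E'$ be its image in $P$. There are three cases.

(i) If $\dim E'<\dim E$, then $\rho(E)=0$.

(ii) Suppose $k(E)/k(E')$ is finite and not separable. Compute $\rho(E)$ using generic hyperplanes, over the perfect closure $k'$ of the field generated by their coefficients. The intersection lies over the generic point of $E'$. Its residue fields are perfect, so every multiplicity is divisible by the inseparable degree of $k(E)/k(E')$. Since $k$ is perfect, $k'$ is an increasing union of purely transcendental extensions of $k$. Passing to $k'$ therefore does not change $\mathrm{CH}_0/p$. Hence $\rho(E)=0$.

(iii) Suppose $k(E)/k(E')$ is finite and separable. Let $O$ be the discrete valuation ring of $\widetilde W_\Delta$ along $\widetilde E$, with uniformizer $\pi$. Scale $g$ so that it has entries in $O$ and nonzero reduction $\bar g$.

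The module $\Omega^1_{O/k}$ is free. The form $\varepsilon=\pi\,d\log u_\Delta$ is congruent to $e\,d\pi$ modulo $\pi$, so it is part of a basis. By (4.6), the pullbacks of $g\cdot dw$ and $g\cdot dw'$ are multiples of $\varepsilon$ over the fraction field. They are therefore multiples of $\varepsilon$ over $O$, and restrict to zero on $\widetilde E$.

By separability, $\bar g\cdot dw$ and $\bar g\cdot dw'$ lie in the generic conormal space of $\widetilde E'$, extended to $k(\widetilde E)$. This space has dimension two, so they span it. Its intersection with $\langle dw_0,\dots,dw_n\rangle$ is the line spanned by $\bar g\cdot dw$.

Consequently, $E\to X^{(p)}$ factors through a rational map on $E'$ that **depends only on $E'$**. If $\Gamma_{E'}$ is its graph, then
$$\rho(E)=[k(E):k(E')]\,\rho(\Gamma_{E'}).$$

Now sum over all $E$. Modulo $p$, the coefficient of $\rho(\Gamma_{E'})$ on the left of (4.7) is the coefficient of $E'$ in (4.5). It is therefore zero.

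We have shown that $z^{(p)}=0$ in $\mathrm{CH}_0(X^{(p)})/p$. As $k$ is perfect, the projection $X^{(p)}\to X$ is an isomorphism of schemes carrying $z^{(p)}$ to $z$. This proves the proposition and Theorem B. ∎

## 5. Surfaces

*Proof of Theorem C.* The implication (1)⇒(2) is [ABBB, Theorem 1.1], and (2)⇒(3) is Tsen's theorem.

Assume (3), and fix $x\in X(k)$. The hypothesis on $\mathrm{CH}_0$ gives a decomposition
$$a\Delta_X=a(X\times x)+\Gamma\quad\text{in }\mathrm{CH}^2(X\times X),\tag{5.1}$$
with $a>0$ and $\Gamma$ supported on $D\times X$ for a curve $D$, possibly reducible. The least such $a$ is the *torsion order*. We must show that it equals $1$.

We use two facts from [Kah]. First, $b_1=0$, $\operatorname{Pic}X=\operatorname{NS}X$, and $b_2$ equals the Picard number $\varrho$. Second, away from the characteristic, the torsion order is the exponent of $(\operatorname{NS}X)_{\rm tors}$.

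The map $\mathrm{Br}(X)\to\mathrm{Br}(X_{k(t)})$ is injective, so $\mathrm{Br}(X)=0$. For any prime $\ell$, a nonzero $\chi\in H^1(X,\mathbb Z/\ell)$ would give a cyclic algebra $(\chi,t)$ on $X_{k(t)}$ that is nonsplit over $k(X)((t))$. So these groups vanish. Hence $\operatorname{NS}X$ has no torsion prime to the characteristic.

This settles characteristic zero. In characteristic $p$, it remains to show that the torsion order is prime to $p$. Write $B^i\subset Z^i\subset\Omega^i$ for the exact and closed forms, and $\nu(i)$ for the logarithmic forms.

*Step 1: $H^0(X,\Omega^1)=H^1(X,\mathcal O)=0$.* A global form $\omega$ gives a class $[t\omega]\in H^1_{\text{ét}}(X_{k(t)},\nu(1))$, and hence a Brauer class. In Kato's ramification filtration on $\mathrm{Br}(k(X)((t^{-1})))[p]$, the first positive graded piece is isomorphic to $\Omega^1_{k(X)}$ via $\omega\mapsto[t\omega]$ [Kat]. Thus (3) forces $\omega=0$.

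It follows that $\operatorname{Pic}(X)[p]=H^0(X,\nu(1))=0$. The kernel of Frobenius on $H^1(X,\mathcal O)$ is $H^0(X,B^1)=0$, and its fixed subgroup is $H^1(X,\mathbb Z/p)=0$. Since $k$ is algebraically closed, $H^1(X,\mathcal O)=0$.

*Step 2: the Hodge cohomology is algebraic.* The Kummer sequence gives $H^2(X,\mu_p)=\operatorname{NS}(X)/p$. By flat duality [Mil], $H^2(X,\mu_p)$ is the group of points of a perfect unipotent group, whose component group is self-dual under cup product. Here the group is finite. So the intersection form on $\operatorname{NS}(X)/p$ is perfect.

Consequently $\operatorname{NS}(X)\otimes k\to H^1(X,\Omega^1)$ is injective. Step 1 and Serre duality give
$$2+\varrho=c_2(X)=2+2h^{0,2}+h^{1,1}.$$
Therefore $h^{0,2}=0$ and $h^{1,1}=\varrho$.

*Step 3: $\mathrm{CH}^2(Y)$ has no $p$-torsion for $Y=X\times X$.* By Künneth, $H^j(Y,\Omega^i)=0$ for $i\ne j$, and $H^1(Y,\Omega^1)$ is spanned by Chern classes.

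The Frobenius sequence for $\mathcal O_Y$ shows that $B^1$ has no cohomology. The Cartier operator therefore identifies $H^*(Y,Z^1)$ with $H^*(Y,\Omega^1)$, semilinearly. The inclusion $Z^1\subset\Omega^1$ is surjective on $H^1$, since Chern classes lift. By dimension it is an isomorphism on all cohomology. So $B^2$ has no cohomology, and $H^1(Y,Z^2)\cong H^1(Y,\Omega^2)=0$.

The exact sequence of étale sheaves
$$0\to\nu(2)\to Z^2\xrightarrow{1-C}\Omega^2\to0$$
now gives $H^1_{\text{ét}}(Y,\nu(2))=0$. Since $\mathbb Z/p(2)\simeq\nu(2)[-2]$ by [GL], the group $\mathrm{CH}^2(Y)[p]$ is a quotient of $H^1_{\rm Zar}(Y,\nu(2))$. The latter injects into $H^1_{\text{ét}}(Y,\nu(2))$, so it vanishes.

*Step 4: the diagonal.* Use $\mathbb Z_{(p)}$-coefficients. Choose dual bases $D_i,D_i^\vee$ of $\operatorname{NS}(X)$, and put
$$e=\Delta_X-X\times x-x\times X-\sum_iD_i\times D_i^\vee.$$
The cycle $\Gamma$ in (5.1) lifts to a divisor on the product of the normalization of $D$ with $X$. Since $H^1(X,\mathcal O)=0$, on each component this divisor is a sum of pullbacks from the two factors. Hence
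$$ae=c(X\times x)+z\times X+\sum c_{ij}D_i\times D_j$$
for some coefficients $c,c_{ij}$ and some zero-cycle $z$.

The correspondence $e$ kills divisors, and $e_*x=e^*x=0$. This forces $c_{ij}=0$, $c=0$ and $z=0$. So $ae=0$, and $e=0$ by Step 3. The torsion order is therefore prime to $p$. ∎

## 6. Proof of the Main Theorem

**The converse.** Assume (H).

Taking $L=k(X)$ in Theorem A shows that both classes $\gamma$ die over $F(X)$. By (H), they vanish over $F$. Theorem A with $L=k$ now gives $\operatorname{ind}(X)=1$, proving (1). Assertion (3) follows from Theorem C.

For (2), choose $z_0$ of degree one and take $\tau$ from Theorem B. By (H), its generic fibre comes from $H^1(F,G)$.

Let $L$ be perfect, put $Y=(X\times X)_L$, and let $E$ be the perfect closure of $L(Y)$. The two generic points $\eta_1,\eta_2\in X(E)$ satisfy $\tau(\eta_1)=\tau(\eta_2)$. By Theorem B,
$$\eta_1-\eta_2\in p\,\mathrm{CH}_0(X_E).$$
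This relation already holds over some $L(Y)^{1/p^r}$. That field is the function field of a smooth projective $L$-variety $Y'$ with an iterated relative Frobenius $Y'\to Y$.

Modulo $p$, the difference of the graphs of the two maps $Y'\to X$ is thus supported over a proper closed subset of $Y'$. Zero-cycles can be moved off that subset. So the two maps agree on $\mathrm{CH}_0(Y')/p$.

Since $L$ is perfect, every zero-cycle on $Y$ lifts to $Y'$. Hence the two projections agree on $\mathrm{CH}_0(Y)/p$. Applying them to $z\times z_0$ gives $z=\deg(z)z_0$ in $\mathrm{CH}_0(X_L)/p$. This proves (2).

**The direct implication.** Assume that $X$ is universally $\mathrm{CH}_0$-trivial. The case $G=\mathbb G_m$ is [ABBB]. For finite étale $G$ of invertible order, apply [Mer, Theorem 2.11] to the Galois cohomology cycle module with coefficients in the twists of $G$.

Let $G$ be a subgroup scheme of a vector group. Every dense open subset of $X_F$ carries a zero-cycle of degree one, which gives injectivity.

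For surjectivity, let $\tau$ be a torsor on $U=X_F\setminus Z$, where $\operatorname{codim}Z\ge2$. Extend scalars to the infinite field $K=F(X)$. It suffices to show that $\tau(z)=0$ whenever $z$ is supported on $U_K$ and rationally trivial on $X_K$. Indeed, we can then take $z=\eta-z_0$, where $\eta$ is the generic point and $z_0$ is a zero-cycle of degree one on $U$.

Write $z=\sum\operatorname{div}_{C_i}f_i$. If all the curves $C_i$ miss $Z$, use (4.2). Otherwise, choose a general finite linear projection $\pi:X_K\to\mathbb P^d_K$, so that $\pi(\operatorname{supp}z)$ misses $\pi(Z)$. Pushing the functions forward and pulling them back gives
$$\pi^*\pi_*z=z+z',$$
where $z'$ is supported on $U_K$ and is a sum of principal divisors on the residual curves. By Chow's moving lemma [Rob], the maximal dimension of intersection with $Z$ drops on passing to these curves. By induction, $\tau(z')=0$.

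Finally, $\pi_*\tau$ is defined on $\mathbb P^d_K\setminus\pi(Z)$. Each closed point of this open set can be joined, over its residue field, to a general $K$-point by a line inside the open set. By (4.1), $\pi_*\tau$ vanishes on cycles of degree zero. Hence $\tau(z)=(\pi_*\tau)(\pi_*z)=0$. ∎

## References

- **[ABBB]** A. Auel, A. Bigazzi, C. Böhning, H.-C. Graf von Bothmer, *Universal triviality of the Chow group of 0-cycles and the Brauer group*, arXiv:1806.02676.
- **[ACTP]** A. Auel, J.-L. Colliot-Thélène, R. Parimala, *Universal unramified cohomology of cubic fourfolds containing a plane*, in Brauer Groups and Obstruction Problems, Birkhäuser, 2017.
- **[BK]** S. Bloch, K. Kato, *p-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).
- **[BRS]** F. Binda, K. Rülling, S. Saito, *On the cohomology of reciprocity sheaves*, Forum Math. Sigma 10 (2022).
- **[CGP]** B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.
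- **[CTL]** J.-L. Colliot-Thélène, M. Levine, *Une version du théorème d'Amer et Brumer pour les zéro-cycles*, in Quadratic Forms, Linear Algebraic Groups, and Cohomology, Springer, 2010.
- **[CTP]** J.-L. Colliot-Thélène, A. Pirutka, *Hypersurfaces quartiques de dimension 3 : non-rationalité stable*, Ann. Sci. ÉNS 49 (2016).
- **[GL]** T. Geisser, M. Levine, *The K-theory of fields in characteristic p*, Invent. Math. 139 (2000).
- **[Gri]** P. Griffiths, *Variations on a theorem of Abel*, Invent. Math. 35 (1976).
- **[Kah]** B. Kahn, *Torsion order of smooth projective surfaces*, with an appendix by J.-L. Colliot-Thélène, arXiv:1605.01762.
- **[Kat]** K. Kato, *Galois cohomology of complete discrete valuation fields*, in Lecture Notes in Math. 967, Springer, 1982.
- **[KOY]** W. Kai, S. Otabe, T. Yamazaki, *Unramified logarithmic Hodge–Witt cohomology and $\mathbb P^1$-invariance*, arXiv:2105.07433.
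- **[Mer]** A. Merkurjev, *Unramified elements in cycle modules*, J. London Math. Soc. 78 (2008).
- **[Mil]** J. S. Milne, *Duality in the flat cohomology of a surface*, Ann. Sci. ÉNS 9 (1976).
- **[Ota]** S. Otabe, *On the mod p unramified cohomology of varieties having universally trivial Chow group of zero-cycles*, arXiv:2010.03808.
- **[Rob]** J. Roberts, *Chow's moving lemma*, in Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972.
- **[Vis]** A. Vishik, *Varieties and pure symbols*, arXiv:2509.00592.
- **[Voi]** C. Voisin, *On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces*, J. Eur. Math. Soc. 19 (2017).
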